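\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\Z{\mathbb{Z}}
\def\x{\times}
\def\d{\partial}
\def\co{\colon\thinspace}
\def\Diff{\mathrm{Diff}}
\def\I{\mathcal{I}}
\def\S{\mathcal{S}}
\def\PS{\mathcal{PS}}
\def\LL{\widehat{\mathcal{L}}}

\title{A direct proof of the stacking decomposition for 2-string links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Burke and Koytcheff showed that the non-central prime 2-string links of linking number zero freely generate a subspace of the space of 2-string links under the action of the stacking operad. Their proof rests on three substantial results: prime decomposition for 2-string links, the Hatcher--Ivanov theorem on spaces of incompressible surfaces, and the Smale Conjecture. We give a proof which needs only the last of these, a result that the theorem itself implies. The other two are replaced by an innermost circle argument on finitely many surfaces.
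\end{abstract}

\section{Introduction}

The subject of this paper is the operation of stacking string links, considered on spaces of embeddings as well as on isotopy classes. Budney \cite{Budney} proved that the space of long knots is the free little 2-cubes algebra on the prime knots. Burke and Koytcheff \cite{BK} constructed an operad for string link infection and obtained an analogous decomposition theorem for 2-string links over its stacking suboperad. That decomposition theorem is the result we reprove.

The proof in \cite{BK} treats path components and higher homotopy groups separately. For path components it uses the prime decomposition theorem of Blair, Burke and Koytcheff \cite{BBK}, along with a uniqueness statement for decomposing disks taken from the proof of that theorem. (Motohashi \cite{Motohashi} and Matveev and Turaev \cite{MT} proved closely related results for $\theta$-curves.) For higher homotopy groups it uses the Hatcher--Ivanov theorem \cite{HatcherSurf, Ivanov} and the Smale Conjecture \cite{HatcherSmale}, and then analyzes a fibration of classifying spaces. Batelier and Ducoulombier \cite{BD} later extended the decomposition to all 2-string links, again starting from \cite{BBK}.

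We instead prove directly that the space of surfaces which cut off a first prime factor is weakly contractible. Its connectedness gives unique factorization, and the vanishing of its higher homotopy groups gives the rest. To contract a family of such surfaces, we trap it between finitely many fixed surfaces. We simplify these one at a time by ordinary isotopies, and the family is dragged along. The family itself is never put in general position. Since the surfaces are pairs of pants, every intersection circle cuts off a disk or an annulus, and no case analysis of the kind in \cite{BBK} is needed.

\subsection{Basic definitions and remarks}

Let $I=[-1,1]$ and $B=I\x D^2$. Fix two disjoint round disks in the interior of $D^2$, and let $P$ be the pair of pants obtained by removing their interiors. The product of these disks with $I$ gives the \emph{trivial link} $i_2\co I\x (D^2\sqcup D^2)\to B$.

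\begin{definition}
A \emph{link} (in full, a \emph{fat 2-string link}) is a smooth embedding $f\co I\x(D^2\sqcup D^2)\to B$ which agrees with $i_2$ to infinite order at both ends and otherwise misses $\d B$. Its \emph{exterior} $C_f$ is the closure of the complement of its two tubes.
\end{definition}

We write $f\sim g$ if $f$ and $g$ are isotopic, and $f\# g$ for the link with $f$ in the left half of $B$ and $g$ in the right half. The two framing numbers and the linking number form an additive isotopy invariant $\tau(f)\in\Z^3$.

A \emph{braid} is a link isotopic to one which preserves the $I$ coordinate. Braids are classified by $\tau$. They are generated by full twists of either tube and of the whole cylinder, and they are central up to isotopy because a twist slides from one end of a link to the other. A link $p$ is \emph{prime} if it is not invertible up to isotopy and if $p\sim a\# b$ forces $a$ or $b$ to be a braid. (The invertible links are exactly the braids \cite{Krebes}, so this is the usual notion.)

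We keep the notation of \cite{BK}. Let $\LL_2$ be the space of links with both framing numbers zero, and let $\LL(f)$ be the path component of $f$. Let $\S_2\subset\LL_2$ consist of the links isotopic to a braid times a possibly empty product of non-central primes. Let $\S_2^0\subset \S_2$ be the part with linking number zero, and let $\PS_2^0$ be the space of non-central primes with $\tau=0$. In \cite{BK} these primes are also described as those which are neither split links nor cables. Our proof applies to either description, by Lemma \ref{Local}(1).

The \emph{stacking operad} $\I_\#$ is a copy of the little intervals operad. A point of $\I_\#(n)$ is a list of $n$ subintervals of $I$ with disjoint interiors. It acts on $n$ links by placing them, rescaled, over these subintervals and using $i_2$ elsewhere. No other part of the infection operad enters the theorem.

\subsection{Main result}

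\begin{main}[{Burke and Koytcheff \cite[Theorems 2 and 6.8]{BK}}]
The action of the stacking operad gives a homotopy equivalence
\[
\coprod_{n\geq 0}\I_\#(n)\x_{\Sigma_n}(\PS_2^0)^n\longrightarrow \S_2^0 .
\]
Moreover, $\S_2\cong\S_2^0\x\Z$.
\end{main}

The domain is the free algebra denoted $\I_\#(\PS_2^0\sqcup\{*\})$ in \cite{BK}, with the base point $*$ serving as the unit.

The one deep result we use is Hatcher's proof of the \emph{Smale Conjecture}: $\Diff(D^3;\d)$ is contractible \cite{HatcherSmale}. We also use the following standard facts.
\begin{itemize}
\item Restricting diffeomorphisms or embeddings to a compact submanifold is a fibration, and spaces of collars are contractible \cite{Palais60, Cerf}. As usual, this lets us round corners and ignore the difference between fixing a surface pointwise and fixing it to infinite order.
\item Every smooth sphere in $\mathbb{R}^3$ bounds a ball (Alexander's theorem), and every diffeomorphism of $S^2$ extends over $D^3$ \cite{Smale}.
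\item Metrizable manifolds modeled on Fr\'echet spaces, such as our spaces of links, have the homotopy types of CW complexes \cite{Palais66}. So it suffices to prove a weak equivalence.
\end{itemize}

\subsection{Organization of the paper}

In Section \ref{Walls}, we introduce the surfaces along which links are cut and prove a lemma on local knots. In Section \ref{Families}, we show that the relevant spaces of surfaces are weakly contractible. In Section \ref{Decomp}, we deduce the Main Theorem.

\medskip\noindent\textbf{Notation:}
\begin{itemize}
\item $\Diff(M;\d)$ is the group of diffeomorphisms of $M$ which fix $\d M$ pointwise.
\item Spaces of smooth maps carry the $C^\infty$ topology.
\item We often use the same letter for an embedded surface and its image.
\end{itemize}

\subsection{Acknowledgments}

Several ingredients are borrowed. Finite covers of the parameter space and cutoff functions come from Hatcher's disjunction argument \cite{HatcherSurf}, as do the collar fibration in Proposition \ref{Contractible} and the induction in Corollary \ref{Handlebody}. Simplifying one surface of a finite collection while keeping it disjoint from its neighbors is the surgery method for sphere complexes \cite{HatcherSpheres}. Nariman \cite{Nariman}, Boyd and Bregman \cite{BB}, and Boyd, Bregman and Steinebrunner \cite{BBS} use such complexes, with actual surfaces as vertices, to study continuous families by semi-simplicial methods. In particular, Nariman reproves Hatcher's theorem on Haken manifolds in this way. Their work is the closest in method to Lemma \ref{Push}, where Step 2 takes the place of the semi-simplicial spaces. The fibration (\ref{Fib}) and the removal of twists are used as in \cite{BK}.

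\section{Walls in link exteriors}
\label{Walls}

\subsection{Walls and factorizations}

We will cut along both disks and pairs of pants, so let $Q$ denote either $D^2$ or $P$. Let $M$ be a compact 3-manifold with a subsurface $A\subset\d M$ identified with $I\x\d Q$. The components of $\{s\}\x\d Q$, for $-1<s<1$, are the \emph{level circles} of \emph{height} $s$.

\begin{definition}
A \emph{wall} is a proper embedding $e\co Q\to M$ which on each component of $\d Q$ has the form $x\mapsto(s,x)\in A$, for some height $s\in(-1,1)$ depending on the component. If all these heights equal $s$, we say that the wall has height $s$.
\end{definition}

All ambient isotopies of $M$ will fix $\d M\setminus A$ and have the form $(s,x)\mapsto(\lambda(s),x)$ on each component of $A$, so that they take walls to walls. Using such isotopies in a collar of $A$, we see that recording the heights is a fiber bundle from the space of walls to an open cube. So prescribing the heights does not change the weak homotopy type of this space.

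For a link $f$, the parametrizations of the tubes and of $\d B$ identify $\d C_f$ with $\d(I\x P)$. We take $Q=P$ and $A=I\x\d P$. We have the following criterion:
\begin{equation}
\label{Criterion}
f\sim g\iff\mbox{some diffeomorphism $C_f\to C_g$ respects these identifications.}
\end{equation}
One direction is isotopy extension. For the other, extend the diffeomorphism over the tubes and use that $\Diff(B;\d)$ is connected.

A wall in $C_f$, capped off by a cross-section of each tube, is a disk which cuts $B$ into two balls. The wall and the parametrization of $\d C_f$ identify the boundary of each ball with $\d B$, and these identifications extend over the balls. Thus the two sides of the wall are the exteriors of links $a$ and $b$, its \emph{left} and \emph{right factors}. By (\ref{Criterion}) and isotopy extension, $f\sim a\# b$, and the isotopy classes of $a$ and $b$ are constant along any path of walls. For example, the \emph{middle wall} $\{0\}\x P$ in $C_{a\# b}$ has factors $a$ and $b$.

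\subsection{Local knots}

The manifold $C_f$ is irreducible, since a ball in the interior of $B$ cannot contain a tube. The level circles in the three components of $A$ represent $\mu_1$, $\mu_2$ and $\mu_1+\mu_2$, where the meridians $\mu_1,\mu_2$ are a basis of $H_1(C_f)$. Hence no level circle bounds a disk in $C_f$. For the same reason a \emph{level annulus}, by which we mean a properly embedded annulus bounded by two level circles, has both boundary circles in the same component of $A$.

\begin{definition}
A link $f$ is \emph{locally trivial} if every level annulus in $C_f$ is parallel to an annulus in $A$.
\end{definition}

A circle in the interior of $Q$ either bounds a disk or, failing that, cobounds an annulus with exactly one component of $\d Q$. We call this disk or annulus its \emph{small side}. If one circle lies in the interior of the small side of another, then its own small side is strictly contained in that of the other.

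\begin{lemma}
\label{Local}
\begin{itemize}
\item[(1)] A prime link which is not locally trivial is central, and it is a split link or a cable.
\item[(2)] If $a$ and $b$ are locally trivial, then so is $a\# b$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) Let $p$ be prime, and let $U\subset C_p$ be a level annulus which is not parallel into $A$. Attach a third tube to $B$ along $I\x\d D^2$ to form $I\x S^2$. Two cross-sections of one tube cap $U$ off to a sphere. This sphere misses the other tubes, so it does not separate the ends of $I\x S^2$ and therefore bounds a ball. The part $X$ of this ball in $C_p$ is the exterior of a knot, with the level circles as meridians. The knot is nontrivial by the choice of $U$.

Deleting $X$ from $C_p$ unties this knot and leaves the exterior of a link $p'$. Thus $C_p$ is obtained from $C_{p'}$ by gluing on $X$ along an annulus between two level circles. Sliding this annulus to the left end and applying (\ref{Criterion}) gives $p\sim\kappa\# p'$, where $C_\kappa=(I\x P)\cup X$. If $X$ is attached along one of the two inner annuli, $\kappa$ is a split link with the knot tied in one strand. If it is attached along the outer annulus, $\kappa$ is a cable, with the knot tied in both strands together. In either case $\kappa$ has a knotted strand, so it is not a braid, and hence $p'$ is a braid. Finally, $\kappa$ is central, because $X$ slides in the same way from one end of any link exterior to the other.

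(2) Let $U$ be a level annulus in $C_{a\# b}$, and let $D$ be the middle wall. Isotope $U$ so that $\d U$ misses $D$ and $U$ meets $D$ transversely in as few circles as possible. If any circles remain, one of them cuts off from $U$ a disk or an annulus $\delta$ whose interior misses $D$. Let $\Delta\subset D$ be the small side of this circle. The surface $\delta\cup\Delta$ is not a disk, since no level circle bounds one. So, pushed slightly off $D$, it is a sphere or a level annulus in $C_a$ or in $C_b$. There it bounds a ball or is parallel into $A$ across a solid torus. Pushing this region through $\Delta$ removes the circle and creates no new ones, a contradiction. So $U$ lies in $C_a$ or $C_b$, where it is parallel into $A$.
\end{proof}

\section{Spaces of walls}
\label{Families}

We treat two cases together. Each consists of a manifold $M$, a wall $D$ of height $0$, a union $W$ of path components of the space of walls, and a connected set $R\supset D$.
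\begin{itemize}
\item[(I)] $M$ is a handlebody, $Q=D^2$, and $D$ is a properly embedded disk, with $A$ a neighborhood of $\d D$. The space $W$ consists of all walls, and $R=D$.
\item[(II)] $M=C_{p\# q}$, where $p$ is a prime with $\tau(p)=0$ and $p\# q$ is locally trivial. Here $Q=P$ and $D$ is the middle wall. The space $W$ consists of the walls whose left factor is a prime with $\tau=0$, and $R$ is the left half $C_p$ of $M$.
\end{itemize}
Let $Y\subset W$ be the subspace of walls which have height $1/2$ and miss $R$.

\subsection{Moving a family of walls}

\begin{lemma}
\label{Push}
For every $k\geq0$, every map $S^k\to W$ is homotopic to a map into $Y$.
\end{lemma}

\begin{proof}
Write the map as $t\mapsto e_t$. We may assume that each $e_t$ has height $1/2$.

\medskip\noindent\emph{Step 1: trapping the family between finitely many walls.}
Choose bicollars
\[
\nu_t\co[-k-1,k+1]\x Q\to M,\qquad \nu_t(0,\cdot)=e_t,
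\]
which depend continuously on $t$ and whose slices are walls with positive heights. Cover $S^k$ by finitely many small closed sets $K$, each given a color $m\in\{1,\dots,k+1\}$, so that distinct sets of the same color are disjoint. (For example, take the handles associated to a fine triangulation and color them by index.) For each $K$ of color $m$, choose a point $t_K\in K$ and form the slab
\[
N_K=\nu_{t_K}([-m,m]\x Q).
\]
Its frontier in $M$ consists of two walls in $W$, its \emph{faces}. For each $t$ the integer slices of $\nu_t$ are disjoint. So by compactness, if the sets are small enough, then
\begin{itemize}
\item for $t\in K$, the wall $e_t$ lies in $N_K$ and misses its faces;
\item if distinct sets $K$ and $K'$ meet, then the faces of $N_K$ miss the faces of $N_{K'}$.
\end{itemize}
These conditions are open, so we may perturb the slabs to make all faces transverse to $D$.

List the faces as $F_1,\dots,F_r$, and let $K_j$ be the set which gave rise to $F_j$; thus each set is listed twice. Call $F_i$ a \emph{neighbor} of $F_j$ if $i\neq j$ and $K_i\cap K_j\neq\emptyset$. Then neighbors are disjoint. Faces which are not neighbors may intersect arbitrarily.

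\medskip\noindent\emph{Step 2: dragging the family.}
A \emph{move} replaces a single $F_j$ by $h_1(F_j)$, where $h_u$, $0\leq u\leq1$, is an ambient isotopy starting at the identity and fixing the neighbors of $F_j$ pointwise. In case (I) we also require $h_u$ to fix $\d M$. The other entries of the list and the sets $K_i$ are left as they are, so neighbors remain disjoint. We claim that it suffices to find a finite sequence of moves after which every $F_j$ misses $R$.

Given a move, choose a continuous function $\psi\co S^k\to[0,1]$ which is $1$ on $K_j$ and $0$ on every $K_i$ disjoint from $K_j$. Put $g_t=h_{\psi(t)}$. For $t\in K_j$, the map $g_t$ takes $F_j$ to $h_1(F_j)$. For $t\in K_i$ with $i\neq j$, it fixes $F_i$, because either $F_i$ is a neighbor of $F_j$ or $g_t$ is the identity. Thus for every $i$ and every $t\in K_i$, the map $g_t$ takes the old $F_i$ to the new $F_i$.

Composing these maps over the sequence of moves gives diffeomorphisms $G_t$, continuous in $t$, such that the frontier of $G_t(N_K)$ misses $R$ whenever $t\in K$. The set $R$ is connected. It contains points outside $N_K$ which are never moved, namely $\d D$ in case (I) and the left end of $M$ in case (II). Hence $R$ misses $G_t(N_K)$, and so it misses $G_t\circ e_t$. Scaling the functions $\psi$ down to zero gives a homotopy from $G_t\circ e_t$ to $e_t$. In case (I) the heights have not changed. In case (II) the new walls lie in the right half of $M$, and we return their heights to $1/2$ within that half. This proves the claim.

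\medskip\noindent\emph{Step 3: moving the faces off $D$.}
Among all circles of all the intersections $F_i\cap D$, choose a circle $c\subset F_j\cap D$ whose small side $\Delta\subset D$ has least area. Any other circle in which $F_j$ or a neighbor meets $D$ is disjoint from $c$, and by minimality it does not lie in $\Delta$. So $F_j\cap\Delta=c$, and the neighbors of $F_j$ miss $\Delta$.

Let $\delta\subset F_j$ be the small side of $c$ in $F_j$. The embedded surface $\delta\cup\Delta$ is a sphere in case (I). In case (II) it is a sphere or a level annulus, since no level circle bounds a disk. By irreducibility or local triviality, it is the frontier of a region $Z$, which is a ball in the interior of $M$ or a solid torus across which $\delta\cup\Delta$ is parallel into one component of $A$.

The surface $F_j\setminus\delta$ is connected, misses $\delta\cup\Delta$, and contains a level circle outside $Z$. It therefore misses $Z$. The same reasoning applies to each neighbor of $F_j$. So pushing $\delta$ across $Z$ and slightly past $\Delta$, by an isotopy supported near $Z$, is a move. It removes $c$ from $F_j\cap D$, creates no new circles, and leaves $F_j$ transverse to $D$ with boundary disjoint from $D$. After finitely many such moves every $F_j$ misses $D$. This finishes case (I).

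\medskip\noindent\emph{Step 4: moving the faces off $R$ in case (II).}
If some faces lie in $R=C_p$, choose one, $F_j$, for which the region $Z$ between $F_j$ and $D$ has least volume. A neighbor which met $Z$ would lie inside $Z$ and give a smaller region, so the neighbors miss $Z$. As a wall in $C_p$, the face $F_j$ gives a factorization $p\sim a\# b$ with $Z=C_b$. Since $F_j\in W$, the link $a$ is prime, so it is not a braid. Thus $b$ is a braid, and $Z$ is a product $I\x P$, compatibly with the product structure of $A$. Pushing $F_j$ across $Z$ and slightly past $D$ is then a move which takes $F_j$ off $R$. Repeat this until no face meets $R$.
\end{proof}

\subsection{Contractibility}

\begin{proposition}
\label{Contractible}
In either case, suppose that $\Diff(I\x Q;\d)$ is weakly contractible. Then $W$ is weakly contractible. Moreover, if $M'$ is the result of cutting $M$ along $D$, then the inclusion $\Diff(M';\d)\to\Diff(M;\d)$ is a weak equivalence.
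\end{proposition}

\begin{proof}
Let $\Gamma$ be the contractible space of collars $[0,\frac12]\x Q\to M$ of $D$ which extend the given collar $[0,\frac12]\x\d Q\subset A$ of $\d D$. Restriction to $\{\frac12\}\x Q$ is a fibration $\Gamma\to Y$. Its fiber over $e$ consists of the diffeomorphisms from $[0,\frac12]\x Q$ to the region between $D$ and $e$ which take prescribed values on the boundary. So each nonempty fiber is a copy of $\Diff(I\x Q;\d)$.

No fiber is empty. In case (I), the region is bounded by a sphere, so it is a ball by irreducibility, and the boundary values extend. In case (II), the region is the exterior of a link $b$, and the left factor of $e$ is $p\# b$. This factor is prime, so $b$ is a braid. It also has $\tau=0$, so $\tau(b)=0$ and $b\sim i_2$. Now (\ref{Criterion}) provides the diffeomorphism.

Thus $Y$ is weakly contractible, and by Lemma \ref{Push} so is $W$. The same then holds for the subspace $W_0\subset W$ of walls of height $0$. Restriction to $D$ gives a fibration
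\[
\Diff(M';\d)\longrightarrow\Diff(M;\d)\longrightarrow W_0,
\]
which proves the last assertion.
\end{proof}

\begin{corollary}
\label{Handlebody}
The group $\Diff(I\x Q;\d)$ is weakly contractible for both $Q=D^2$ and $Q=P$. Hence the conclusions of Proposition \ref{Contractible} hold in both cases.
\end{corollary}

\begin{proof}
For $Q=D^2$ this is the Smale Conjecture, so Proposition \ref{Contractible} applies in case (I). The handlebody $I\x P$ becomes a ball after cutting along two disks. Applying case (I) twice shows that $\Diff(I\x P;\d)$ is weakly equivalent to $\Diff(D^3;\d)$.
\end{proof}

\section{Decomposing the space of 2-string links}
\label{Decomp}

\subsection{The decomposition theorem}

\begin{proof}[Proof of the Main Theorem]
Braids are central and realize every value of $\tau$, so we can untwist each factor in a product of primes. Thus $\S_2^0$ consists of the links isotopic to products $p_1\#\cdots\# p_n$ with $n\geq0$ and $p_i\in\PS_2^0$. By Lemma \ref{Local}, every nonempty such product is locally trivial. So case (II) applies to $p\# q$ for all $p\in\PS_2^0$ and $q\in\S_2^0$.

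We first consider path components. Suppose that $p'\# q'\sim p\# q$ for two such pairs. A diffeomorphism $C_{p'\# q'}\to C_{p\# q}$ as in (\ref{Criterion}) takes the middle wall to a wall in $W$ with factors $p'$ and $q'$. Since $W$ is path-connected and contains $D$, we get $p'\sim p$ and $q'\sim q$. Also, $p\# q$ is never trivial. If it were, then $p\sim p\#(q\# p)$, so $q\# p$ would be a braid with $\tau=0$, hence trivial, and $p$ would be invertible. By induction, the isotopy class of $p_1\#\cdots\# p_n$ determines $n$ and the isotopy class of each $p_i$.

Next we consider each component. For any $f\in\LL_2$, the map $g\mapsto g\circ f$ gives a fibration
\begin{equation}
\label{Fib}
\Diff(C_f;\d)\longrightarrow\Diff(B;\d)\longrightarrow\LL(f)
\end{equation}
with contractible total space. For $f=i_2$ the fiber is weakly contractible by Corollary \ref{Handlebody}, so $\LL(i_2)$ is weakly contractible. For $p$ and $q$ as above, stacking gives a map of fibrations
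\[
\begin{array}{ccccc}
\Diff(C_p;\d)\x\Diff(C_q;\d)&\longrightarrow&\Diff(B;\d)\x\Diff(B;\d)&\longrightarrow&\LL(p)\x\LL(q)\\[3pt]
\big\downarrow&&\big\downarrow&&\big\downarrow\\[3pt]
\Diff(C_{p\# q};\d)&\longrightarrow&\Diff(B;\d)&\longrightarrow&\LL(p\# q).
\end{array}
\]
The left vertical map is a weak equivalence by Proposition \ref{Contractible} and Corollary \ref{Handlebody}. The total spaces are contractible and the bases are connected, so the right vertical map is a weak equivalence too. By induction, iterated stacking
\[
\LL(p_1)\x\cdots\x\LL(p_n)\longrightarrow\LL(p_1\#\cdots\# p_n)
\]
is a weak equivalence. Together with the previous paragraph, this shows that iterated stacking is a weak equivalence $\coprod_{n\geq0}(\PS_2^0)^n\to\S_2^0$.

Now $\I_\#(n)\x_{\Sigma_n}(\PS_2^0)^n$ is the product of $(\PS_2^0)^n$ with the convex set of lists of $n$ intervals in increasing order. Iterated stacking is the action of one point of this convex set. Hence the action map is a weak equivalence, and so a homotopy equivalence.

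Finally, let $\rho(s,z)=(s,e^{2\pi i\beta(s)}z)$, where $\beta\co I\to[0,1]$ is smooth, equal to $0$ near $-1$, and equal to $1$ near $1$. The formula $T(f)=\rho\circ f\circ(\rho^{-1}\sqcup\rho^{-1})$ defines a homeomorphism of the space of links. Concentrating the rotation near one end shows that $T(f)\sim f\# T(i_2)$. The link $T(i_2)$ is a braid with framing numbers $0$ and linking number $\pm1$. Therefore $(f,m)\mapsto T^m(f)$ is a homeomorphism $\S_2^0\x\Z\to\S_2$.
\end{proof}

\subsection{Final remarks}

The Smale Conjecture cannot be avoided. The summand $n=0$ of the Main Theorem says that $\LL(i_2)$ is contractible. The space of long unknots is a homotopy retract of $\LL(i_2)$, by adding and then forgetting a split trivial strand. The contractibility of the space of long unknots is one of the equivalent forms of the Smale Conjecture \cite[Appendix]{HatcherSmale}.

The restriction to two strands enters in two ways: braids are central and classified by $\tau$, and every circle in $P$ has a small side. Both properties fail for three or more strands.

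\end{document}
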